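# Exact Limits on the Effect of Parton Intrinsic Transverse Momentum on Photon Production in Hard-Scattering Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate the hard-scattering cross section for direct photon production with general Lorentz-invariant parton distributions, keeping the transverse momenta and virtualities of both partons to all orders. The cross section reduces exactly to the collinear convolution, with only the squared amplitude replaced by an average. The large enhancement usually attributed to the smearing of steep parton distributions is therefore absent, whatever the collision energy and the photon rapidity. For the Compton and annihilation amplitudes, expressed through the recoil momentum, we prove that the enhancement factor obeys $\kappa\le 1+\langle k_T^2\rangle/p_T^2$. At $\sqrt s=20$ GeV and $p_T=6$ GeV this limit is 1.025, where the on-shell calculation of Wong and Wang gives 2.8 to 3.8. We also bound the correction for any other smooth off-shell amplitude, and we trace the on-shell enhancement to the violation of a sum rule required by rotational invariance.

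## I. Introduction

Direct photons leave the matter formed in a high-energy heavy-ion collision almost undisturbed, and those with transverse momenta of a few GeV can carry information on a quark-gluon plasma. Hard collisions between the partons of the incoming nucleons populate the same region. The thermal signal can be isolated only if this background is understood.

The background has long been thought to be enlarged by the intrinsic transverse momentum $k_T$ of the partons [1,2]. Wong and Wang [3] gave this effect an analytical form. For on-shell partons with distributions $(1-x)^{n_a}$ and $(1-x)^{n_b}$ and a Gaussian $k_T$ spectrum, a saddle-point integration at zero rapidity gave an enhancement $\kappa=\kappa_1\kappa_2$, with

$$
\kappa_1=\exp\left\{\frac{2n_an_b\langle k_T^2\rangle}{(\sqrt s-2p_T)^2}\right\}. \tag{1}
$$

The factor $\kappa_1$ comes from the steepness of the parton distributions, and $\kappa_2$ from the variation of the parton cross section. Their numerical calculations gave enhancements of 3 to 8 near $\sqrt s=20$ GeV. Similar smearing has been used in later analyses of fixed-target data [4,5].

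The size of the effect has also been questioned. Caswell, Horgan, and Brodsky [6] argued that the partons must be taken off shell, which removes the spurious singularities of on-shell smearing. Chase [7] treated transverse momentum and virtuality as perturbations and still found a sizeable first correction to hadron spectra. Kimber, Martin, and Ryskin [8] estimated a correction of order $\langle k_T^2\rangle/p_T^2$ and found a small numerical effect for two trial distributions. Sterman and Vogelsang [9] inferred power corrections from resummed initial-state radiation. These grow toward the kinematic boundary but are moderated by energy conservation. The collinear cross section is now known at next-to-next-to-leading logarithmic accuracy [10] and at next-to-next-to-leading order [11], without such corrections. None of these works gives an exact result, or a limit on $\kappa$, for general parton distributions.

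An exact result does exist in deep-inelastic scattering. For scalar partons the handbag diagram has no power corrections other than the target-mass corrections of Nachtmann [12], as emphasized by Radyushkin [13]. Related consequences of Lorentz invariance are discussed in [14,15]. This observation is the starting point of our work.

In this paper we treat the collision of two hadrons in the covariant parton model [16]. We construct an explicit map from the collinear configurations to the exact ones, including the kinematic boundary, and obtain three results:

1. The factor $\kappa_1$ is absent to all orders in $k_T$ [Eq. (19)].
2. For the Born amplitudes in the form (11), $\kappa\le1+\langle k_T^2\rangle/p_T^2$ [Eq. (25)].
3. For any bounded smooth amplitude, the correction is bounded by the first derivative of $\langle k_T^2\rangle$ times the parton distribution [Eq. (26)]. Equation (1) instead involves the second and higher derivatives.

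To our knowledge these results are new. They concern the motion of partons inside independent hadrons, which is the mechanism behind Eq. (1). They do not bound the power corrections due to color exchange between the two hadrons.

## II. Photon Production in the Covariant Hard-Scattering Model

Consider two unpolarized hadrons of mass $M$ and momenta $P_A$ and $P_B$, and a photon of momentum $p$ with $2p_T>M$. The partons $a$ and $b$ leave remnants with momenta $r_a=P_A-a$ and $r_b=P_B-b$. The invariant cross section $I=E_\gamma\,d^3\sigma/d^3p$ is

$$
I={\cal N}\int d\nu_a(r_a)\,d\nu_b(r_b)\,H(a,b,p)\,\delta_+(q^2),\qquad q=a+b-p. \tag{2}
$$

Here $q$ is the momentum of the recoil parton, $\delta_+(q^2)=\theta(q^0)\delta(q^2)$, and $H\ge0$ is the squared amplitude averaged over spin and color. The constant is ${\cal N}=1/16\pi^2s$, apart from a hadron-mass factor that cancels in ratios. A sum over parton species is understood, and the factorization scale is held fixed.

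We make two assumptions about each remnant distribution $d\nu$.

(i) It is a non-negative measure on the forward cone, and it is invariant under rotations in the rest frame of its parent hadron.

(ii) It is supported on $r^2\ge M^2$.

The first holds for any spin-averaged correlator of the form $\sum_X|\langle X|\phi(0)|P\rangle|^2\delta^4(r-P_X)$. The second says that the hadron cannot decay into its remnant and a massless parton. No functional form is assumed.

The collinear distribution is the light-cone projection

$$
F(x)=\int d\nu(r)\,\delta\Big(1-x-\frac{r\cdot\bar\ell}{P\cdot\bar\ell}\Big). \tag{3}
$$

By (i), it does not depend on the null vector $\bar\ell$. The cross section without intrinsic motion is

$$
I_0={\cal N}\int dx_a\,dx_b\,F_aF_b\,H_0\,\delta_+(q_0^2),\qquad q_0=x_aP_A+x_bP_B-p, \tag{4}
$$

where $H_0=H(x_aP_A,x_bP_B,p)$. For $M\to0$ this is the usual leading-order formula with parton densities $f(x)=xF(x)$. The enhancement factor is $\kappa=I/I_0$.

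Two kinematic facts will be needed. First, $0<x_a,x_b<1$ in Eq. (4). The upper limit follows from Eq. (3). If $x_b\le0$, then $x_aP_A=p+q_0+|x_b|P_B$ would have a mass of at least $2p_T>M$, which is impossible. The same holds for $x_a$. Second, in terms of rapidities, $P_i\cdot q_0=Mp_T\cosh(y_q-y_i)$ and $P_A\cdot P_B=M^2\cosh(y_A-y_B)$. The product formula for hyperbolic cosines then gives

$$
2\,(P_A\cdot q_0)(P_B\cdot q_0)\ge p_T^2\;P_A\cdot P_B. \tag{5}
$$

In the rest frame of a hadron, let $r^\pm=r^0\pm|\boldsymbol r|$. By (i), $d\nu$ is a superposition, with some weight $d\bar\nu(r^+,r^-)$, of uniform spherical shells. On one shell the variable $\omega=r^0-r_z=M(1-x)$ is uniformly distributed between $r^-$ and $r^+$. For a given shell and a given $x$ we define

$$
k^2=(\omega-r^-)(r^+-\omega),\qquad \tau=M(r^++r^--2\omega)=2P\cdot r-2(1-x)M^2. \tag{6}
$$

The quantity $k^2$ is the squared intrinsic transverse momentum $k_T^2$, and $\tau$ fixes the remaining light-cone component. Averages at fixed $x$ are given by

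$$
F(x)\langle G\rangle_x=\int d\bar\nu\,\frac{M}{r^+-r^-}\,\theta(r^-<\omega<r^+)\,G. \tag{7}
$$

Shells with $\boldsymbol r=0$ are already collinear and lie at $x\le0$, so we omit them. From Eq. (6) and assumption (ii),

$$
r^2=(1-x)^2M^2+(1-x)\tau-k^2,\qquad \tau\ge\frac{k^2}{1-x}\ge k^2\quad(0<x<1). \tag{8}
$$

On each shell $\partial k^2/\partial x=-\tau$, and $k^2$ vanishes at both ends of the allowed interval. Therefore

$$
F\langle\tau\rangle_x=-\frac{d}{dx}\big[F\langle k^2\rangle_x\big]. \tag{9}
$$

This sum rule is a Lorentz-invariance relation of the kind familiar from [17].

It remains to specify $H$. Let

$$
z_A=\frac{P_A\cdot q}{P_A\cdot p},\qquad z_B=\frac{P_B\cdot q}{P_B\cdot p}. \tag{10}
$$

For massless collinear partons, $z_A=\hat u/\hat t$ and $z_B=\hat t/\hat u$, where $\hat t=(a-p)^2$ and $\hat u=(b-p)^2$. The Born amplitudes can thus be written as

$$
\begin{aligned}
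H(q\bar q\to\gamma g)&=\tfrac{128}{9}\pi^2\alpha\alpha_se_q^2\,(z_A+z_B),\\
H(qg\to\gamma q)&=\tfrac{16}{3}\pi^2\alpha\alpha_se_q^2\,h(z_A),\qquad h(z)=1+z+\frac1{1+z},
\end{aligned} \tag{11}
$$

where the quark in the second line comes from hadron $A$. These expressions contain only the momenta of the hadrons and of the outgoing particles, and they are free of poles in the physical region. We use them as our off-shell amplitudes. This is a choice, and we shall also treat a general $H$.

## III. Effect of Parton Intrinsic Transverse Momentum

We first integrate over one remnant, holding everything else fixed. The recoil momentum is then $q=Y-r$ for some four-vector $Y$. We may take $Y$ not parallel to $P$, since the exceptional configurations have measure zero in Eq. (2). In the rest frame of $P$, choose the $z$ axis along $\boldsymbol Y$ and write $Y^\pm=Y^0\pm|\boldsymbol Y|$.

On a shell, $(Y-r)^2$ is linear in the cosine of the polar angle. It runs from $L_1$ to $L_2$, where

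$$
L_1=(Y^+-r^-)(Y^--r^+),\qquad L_2=(Y^+-r^+)(Y^--r^-), \tag{12}
$$

and $L_2-L_1=(Y^+-Y^-)(r^+-r^-)$. The delta function contributes when $L_1<0<L_2$ and $q^0>0$. The two factors of $L_2$ add up to $2q^0$, so both must be positive. The condition $L_1<0$ then becomes $Y^-<r^+$. Hence

$$
\int\frac{d\Omega}{4\pi}\,\delta_+\big((Y-r)^2\big)=\frac{\theta(r^-<Y^-<r^+)\;\theta(Y^+-r^+)}{(r^+-r^-)(Y^+-Y^-)}. \tag{13}
$$

Now replace the remnant by the collinear momentum $(1-x)P$, distributed according to Eq. (7). The recoil momentum becomes $Q=Y-(1-x)P$, with $Q^2=(Y^+-\omega)(Y^--\omega)$. The root with positive energy is $\omega=Y^-$, and the same shell gives

$$
\int dx\,\frac{M\,\theta(r^-<\omega<r^+)}{r^+-r^-}\,\delta_+(Q^2)=\frac{\theta(r^-<Y^-<r^+)}{(r^+-r^-)(Y^+-Y^-)}. \tag{14}
$$

Equations (13) and (14) differ only by the cut $r^+<Y^+$, which can remove events but cannot add any.

To write the cut covariantly, let $D=2P\cdot Q=M(Y^+-Y^-)$, and evaluate $k^2$ and $\tau$ at $\omega=Y^-$. Then

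$$
\gamma\equiv1-\frac{\tau}{D}-\frac{M^2k^2}{D^2}=\frac{(Y^+-r^+)(Y^+-r^-)}{(Y^+-Y^-)^2}, \tag{15}
$$

and the cut is $\gamma>0$.

The delta function in Eq. (13) is supported on a circle about the $z$ axis. We claim that on this circle

$$
q=\gamma\,Q+\frac{k^2}{D}\,\ell+\sqrt\gamma\,k\,e(\varphi),\qquad \ell=P-\frac{M^2}{D}\,Q. \tag{16}
$$

Here $\ell$ is a future-directed null vector with $\ell\cdot Q=D/2$, and $e(\varphi)$ is a unit spacelike vector, orthogonal to $P$ and $Q$, at azimuth $\varphi$. Direct multiplication gives

$$
q^2=0,\qquad 2P\cdot q=D-\tau,\qquad 2Q\cdot q=k^2. \tag{17}
$$

The vector $r=(1-x)P+Q-q$ therefore has the values of $P\cdot r$ and $r^2$ given in Eqs. (6) and (8). It lies on the shell and satisfies the delta function, which proves the claim.

Summing over shells, we have for any function $G\ge0$

$$
\int d\nu(r)\,G(r)\,\delta_+\big((Y-r)^2\big)=\int dx\,F(x)\,\delta_+(Q^2)\,\big\langle\theta(\gamma)\,G(Y-q)\big\rangle_x. \tag{18}
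$$

The average now includes a uniform average over $\varphi$.

We apply Eq. (18) to hadron $A$ at fixed $b$, for which $Q$ is $q_1=x_aP_A+b-p$. The result contains $\delta_+(q_1^2)$. At fixed $x_a$ we can therefore apply Eq. (18) again to hadron $B$, for which $Q$ is $q_0$. All integrands are non-negative, so the order of integration is immaterial. We obtain the exact representation

$$
\boxed{\;I={\cal N}\int dx_a\,dx_b\,F_aF_b\,\delta_+(q_0^2)\,\big\langle\theta(\gamma_a)\,\theta(\gamma_b)\,H(a,b,p)\big\rangle_{x_a,x_b}\;} \tag{19}
$$

Inside the average, the map (16) for hadron $B$ takes $q_0$ to $q_1$, and the map for hadron $A$ takes $q_1$ to $q$. The parton momenta are

$$
b=x_bP_B+q_1-q_0,\qquad a=x_aP_A+q-q_1. \tag{20}
$$

The same formula holds with the two maps in the opposite order.

In Eq. (19) the parton distributions are evaluated at the same momentum fractions as in Eq. (4). No factor like $\kappa_1$ appears, however steep they are. In particular, a constant $H$ gives $\kappa\le1$. The intrinsic momenta displace the recoil parton, and so they still broaden the photon-jet imbalance. They change the photon spectrum only through $H$ and the two cuts.

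## IV. Limits on the Enhancement Factor

We now bound the average in Eq. (19) for the amplitudes (11). Let $g(z)$ stand for $z$ or $h(z)$. Both functions increase for $z\ge0$. Denote by $z_0$ and $z_1$ the values of $z_A$ at $q_0$ and $q_1$.

By Eqs. (17) and (8), $P_A\cdot q=P_A\cdot q_1-\tau_a/2\le P_A\cdot q_1$. The map for hadron $A$ therefore gives $g(z_A)\le g(z_1)$. For hadron $B$, Eq. (16) gives, with a suitable origin of $\varphi$,

$$
z_1=\gamma_bz_0+c+\beta\cos\varphi,\qquad c=\frac{k_b^2\,P_A\cdot\ell}{D\,P_A\cdot p},\qquad \beta=\frac{\sqrt{\gamma_b}\,k_b\,|P_{A\perp}|}{P_A\cdot p}. \tag{21}
$$

Here $D=2P_B\cdot q_0$, and $P_{A\perp}$ is the part of $P_A$ orthogonal to $\ell$ and $q_0$. Its length satisfies $|P_{A\perp}|^2=4(P_A\cdot\ell)(P_A\cdot q_0)/D-M^2$. We also have $0\le P_A\cdot\ell\le P_A\cdot P_B$. Using Eqs. (5) and (8), we find for the events that pass the cut

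$$
0<\gamma_b\le1,\qquad \beta^2\le4\gamma_bz_0c,\qquad 0\le c\le\epsilon z_0,\qquad \epsilon\equiv k_b^2/p_T^2. \tag{22}
$$

For $g(z)=z$, the azimuthal average is $\gamma_bz_0+c\le z_0(1+\epsilon)$.

For $g=h$, put $u=\gamma_bz_0$. The azimuthal average of $1/(1+z_1)$ is $[(1+u+c)^2-\beta^2]^{-1/2}$. By Eq. (22), the average of $h(z_1)$ is then at most

$$
\Psi(u,c)=1+u+c+R^{-1/2},\qquad R=(1+u+c)^2-4uc=(1+u-c)^2+4c. \tag{23}
$$

Since $R\ge1$ and $R^{1/2}\ge|1+u-c|$, we have $\partial\Psi/\partial u=1-(1+u-c)R^{-3/2}\ge0$. The function $\Psi$ is symmetric in its arguments, so it also increases with $c$. Thus $\Psi(u,c)\le\Psi(z_0,\epsilon z_0)$.

At this last point, if $\epsilon\le1$, convexity in $\epsilon$ gives

$$
R^{-1/2}\le\frac1{1+z_0(1-\epsilon)}\le\frac{1-\epsilon}{1+z_0}+\epsilon .
$$

If $\epsilon>1$, then $R^{-1/2}\le1<\epsilon$. In both cases $\Psi\le h(z_0)+(1+z_0)\epsilon\le h(z_0)(1+\epsilon)$.

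Averaging over the shells, we obtain for both choices of $g$

$$
\big\langle\theta(\gamma_a)\theta(\gamma_b)\,g(z_A)\big\rangle_{x_a,x_b}\le g(z_0)\Big(1+\frac{\langle k_b^2\rangle_{x_b}}{p_T^2}\Big). \tag{24}
$$

Terms containing $z_B$ are bounded in the same way, by taking the two maps in the opposite order. All terms enter the cross section with positive weights. Let $\langle k_T^2\rangle$ be the supremum of $\langle k^2\rangle_x$ over the parton species and momentum fractions that contribute to Eq. (4). We conclude that

$$
\boxed{\;\kappa\le1+\frac{\langle k_T^2\rangle}{p_T^2}\;} \tag{25}
$$

This holds for all distributions satisfying (i) and (ii), at every $\sqrt s$, every rapidity, and every $p_T>M/2$. No expansion in $k_T$ has been made. In the Compton channel only the transverse momentum of the gluon enters the bound.

We next allow any other off-shell amplitude, subject to the following conditions. Fix $\eta,\eta'>0$ and take $p_T\ge\eta\sqrt s$. Suppose that $0\le H\le H_*$ throughout the physical region. Suppose also that, within a distance $\eta'\sqrt s$ of the collinear configurations, the first and second derivatives of $H$ with respect to $a$ and $b$ are bounded by $H_*/\sqrt s$ and $H_*/s$. Distances and components refer to the center-of-mass frame, and $C$ will denote constants depending only on $\eta$ and $\eta'$. The Born amplitudes written with off-shell Mandelstam variables meet these conditions, provided the neighborhood of their poles is cut away.

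The components of $P_i$ and $q_0$ are at most $\sqrt s$. Hence $P_i\cdot q_0\le s$, and Eq. (5) gives $2P_i\cdot q_0\ge\eta^2s/4$. The components of $\ell$ are then at most $C\sqrt s$. Those of $e$ are at most $C$, because $(e^0)^2\le2\ell^0q_0^0/(\ell\cdot q_0)$.

Put $t_i=\tau_i/s$, and first consider shells with $t_a,t_b\le t_0$, where $t_0$ is a sufficiently small constant. Since $k^2\le\tau$, Eqs. (15) and (16) show that $\gamma_b>0$ and that the displacement $d_b=q_1-q_0$ obeys

$$
|d_b|\le C\sqrt{t_bs},\qquad |\langle d_b\rangle_\varphi|\le Ct_b\sqrt s .
$$

For small $t_0$, the vector $q_1$ satisfies the same estimates as $q_0$ with different constants. It follows that $\gamma_a>0$ and that $d_a=q-q_1$ obeys the corresponding two inequalities.

We expand $H$ about the collinear point with a second-order remainder, and average first over $\varphi_a$ and then over $\varphi_b$. The linear term and the remainder are both bounded by $CH_*(t_a+t_b)$. On the remaining shells, the integrand differs from $H_0$ by at most $H_*\le H_*(t_a+t_b)/t_0$. Using the sum rule (9), we arrive at

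$$
|I-I_0|\le C\,\frac{{\cal N}H_*}{s}\int dx_a\,dx_b\,\delta_+(q_0^2)\Big\{-F_b\frac{d}{dx_a}\big[F_a\langle k_a^2\rangle\big]-F_a\frac{d}{dx_b}\big[F_b\langle k_b^2\rangle\big]\Big\}. \tag{26}
$$

This estimate is two-sided and uniform up to the kinematic boundary.

The same expansion gives the leading correction explicitly. Neglecting $M$, the amplitude $H_0$ in Eq. (4) is to be replaced by

$$
H_0+\sum_{i=a,b}\Big[-\frac{\langle\tau_i\rangle}{D_i}\,q_0\cdot\partial_i+\frac{\langle k_i^2\rangle}{D_i}\,P_i\cdot\partial_i+\frac{\langle k_i^2\rangle}{4}\,\nabla_{i\perp}^2\Big]H. \tag{27}
$$

Here $P_i$ is the momentum of the parent of parton $i$, $D_i=2P_i\cdot q_0$, and $\partial_i$ acts on the parton momentum. The Laplacian is taken in the plane orthogonal to $P_i$ and $q_0$.

To compare with Eq. (1), take zero rapidity, $F_i\propto(1-x)^{n_i}$, and constant $\langle k^2\rangle$. Let $\zeta=\sqrt s-2p_T\ll\sqrt s$. The delta function then sets $(1-x_a)+(1-x_b)\simeq W\equiv2\zeta/\sqrt s$. The collinear integral is proportional to $W^{n_a+n_b+1}$, and each derivative of an $F_i$ lowers this power by one. When $H_0$ is comparable to $H_*$, Eq. (26) gives

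$$
\kappa-1=O\Big(\frac{\langle k_T^2\rangle}{\zeta\sqrt s}\Big).
$$

As $s$ grows at fixed $\zeta$, the exact $\kappa$ tends to one for every such amplitude, whereas $\kappa_1$ stays at a fixed value greater than one.

## V. Transverse Momentum Distribution of Partons

Assumptions (i) and (ii) do not force the intrinsic momentum to be small. Let all remnants have one mass $m\ge M$, and label the shells by $r^-=M(1-x_0)$, so that $r^+=m^2/r^-$. Choose their weight according to $M\,d\bar\nu/(r^+-r^-)=-F'(x_0)\,dx_0$. Equation (7) then reproduces any non-increasing $F$ on $0<x<1$ with $F(1)=0$.

For this distribution $k^2=(x_0-x)[m^2/(1-x_0)-M^2(1-x)]$. With $F\propto(1-x)^n$ and $n>1$, integration over $x<x_0<1$ gives

$$
\langle k^2\rangle_x=\frac{m^2}{n-1}-\frac{(1-x)^2M^2}{n+1}. \tag{28}
$$

For $M\to0$ the transverse spectrum factorizes and is proportional to $(k^2+m^2)^{-n-1}$, which is the form of the large-$k_T$ tail adopted in [3]. The value $\langle k_T^2\rangle\simeq0.9$ GeV$^2$ used there is reached with $m\simeq1.6$ GeV for $n=4$ and $m\simeq2.1$ GeV for $n=6$. Thus a given $F$ and a given $\langle k_T^2\rangle$ do not by themselves imply a large enhancement.

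To see where the on-shell enhancement comes from, we drop (i) and (ii) and keep only the symmetry about the beam axis. We neglect $M$, take $H$ constant, and work to first order in $k^2$ and $\tau$. Write

$$
a=xP+k_T-\frac{\tau\,\bar\ell}{2P\cdot\bar\ell},\qquad \rho=\frac{Q\cdot\bar\ell}{P\cdot\bar\ell},
$$

with $\bar\ell$ along the other beam. Then $q^2=Q^2+2Q\cdot k_T-k^2-\tau\rho$. After the azimuthal average, the change of the delta function is

$$
k^2Q_T^2\,\delta''(Q^2)-(k^2+\tau\rho)\,\delta'(Q^2)=k^2\,\frac{\partial}{\partial x}\big[\rho\,\delta'(Q^2)\big]-\tau\rho\,\delta'(Q^2).
$$

We have used $Q_T^2=D\rho-Q^2$, $Q^2\delta''=-2\delta'$, $\partial\rho/\partial x=1$, and $\partial Q^2/\partial x=D$. Integration by parts gives

$$
\begin{aligned}
I-I_0&\simeq{\cal N}H\int dx_a\,dx_b\,\delta_+(q_0^2)\,\frac{F_b}{D_a}\frac{\partial(\rho_aV_a)}{\partial x_a}+(a\leftrightarrow b),\\
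V&=\frac{d}{dx}\big[F\langle k^2\rangle\big]+F\langle\tau\rangle.
\end{aligned} \tag{29}
$$

The function $V$ is exactly the amount by which the sum rule (9) is violated.

On-shell partons have $\tau=-k^2/x$, so the two terms of $V$ add instead of cancelling. Near the boundary at zero rapidity, $\rho/D=p_T^2/D^2\simeq1/s$, and each hadron contributes $\langle k^2\rangle F''/s$ in place of $F$. Differentiating $W^{n_a+n_b+1}$ twice, we find

$$
\kappa_{\rm on\ shell}-1\simeq\frac{(n_a+n_b)(n_a+n_b+1)\,\langle k_T^2\rangle}{2\,(\sqrt s-2p_T)^2}. \tag{30}
$$

For large $n_a\simeq n_b$, this is the exponent of Eq. (1). The on-shell enhancement is therefore reproduced by the violation of Eq. (9).

The on-shell prescription also conflicts with momentum conservation in the hadron. For $a^2=0$ the remnant has $r^2=(1-x)M^2-k^2/x$, which is negative unless $k^2\le x(1-x)M^2\le0.22$ GeV$^2$ [14,15]. With $\langle k_T^2\rangle=0.9$ GeV$^2$, most of the partons leave a spacelike remnant.

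## VI. Recoil Mass and Gauge Links

At higher orders the photon recoils against a system of mass $\mu>0$. A shell then contributes when $L_1<\mu^2<L_2$ and $Y^\pm>r^\pm$, with the same weight as in Eq. (13). The collinear root $\omega_0<Y^-$ solves $L(\omega_0)=\mu^2$, where $L(\omega)=(Y^+-\omega)(Y^--\omega)$ decreases for $\omega<Y^-$.

For a contributing shell, $L(r^-)\ge L_2>\mu^2$, so $\omega_0>r^-$. If $r^+\ge Y^-$, then $\omega_0<r^+$ at once. Otherwise $L(r^+)\le L_1<\mu^2$, and again $\omega_0<r^+$. Every shell that contributes to the exact integral thus contributes to the collinear one.

The collinear Jacobian is $1/2Q^0$, in place of $1/2|\boldsymbol Q|$. Equation (18) therefore becomes

$$
\int d\nu\,G\,\delta_+\big((Y-r)^2-\mu^2\big)=\int dx\,F(x)\,\delta_+(Q^2-\mu^2)\,\frac{\langle\chi G\rangle_x}{\sqrt{1-M^2\mu^2/(P\cdot Q)^2}}, \tag{31}
$$

where $\chi$ is 0 or 1 and $G$ is evaluated on the circle selected by the exact delta function. This can be applied to both hadrons in turn and integrated over any spectrum of recoil masses. The only new factor is a hadron-mass effect, and again nothing depends on the slope of $F$. This statement concerns the recoil kinematics and is not a complete higher-order calculation.

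In a gauge theory the parton correlator contains a Wilson line, and its Fourier transform need not be positive. With a straight line the cancellation nevertheless survives, order by order in the twist expansion. The argument is that of Ref. [13], applied to two hadrons.

The spin-averaged scalar correlator $\langle P|\phi^\dagger(\xi)[\xi,0]\phi(0)|P\rangle$ depends only on $P\cdot\xi$ and $\xi^2$. Its tree-level twist expansion is $\sum_j(\xi^2)^j\int dx\,F^{(j)}(x)e^{ixP\cdot\xi}$, where $F^{(0)}$ is the collinear distribution. Each power of $\xi^2$ becomes $-\Box$ in momentum space. For constant $H$,

$$
I={\cal N}H\sum_{j,l}\int dx_a\,dx_b\,F_a^{(j)}F_b^{(l)}\,(-\Box)^{j+l}\,\delta_+(q_0^2). \tag{32}
$$

Away from $q=0$ we have $\Box\,\delta(q^2)=8\delta'(q^2)+4q^2\delta''(q^2)=0$. Since $q_0$ has transverse momentum $-\boldsymbol p_T\ne0$, only the term $j=l=0$ remains.

The straight line is the one supplied by the recoil parton $c$ as it travels between the hard vertices of the amplitude and its conjugate. If $T$ is the invariant color tensor for $a+b\to c$, then

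$$
T^\dagger[\xi,0]_c\,T=\big([\xi,0]_a\otimes[\xi,0]_b\big)\,T^\dagger T .
$$

Keeping the color-averaged part of $T^\dagger T$ and treating the hadrons as independent gives the product of correlators used in Eq. (32). The terms omitted in this step, and the field-strength corrections to the recoil propagator, are not constrained by our argument.

## VII. Photon Production in Nucleon-Nucleon and Nucleus-Nucleus Collisions

Table I compares Eq. (25) with the enhancement factors reported in [3], for the same value $\langle k_T^2\rangle=0.9$ GeV$^2$.

**Table I.** Enhancement factor at zero rapidity.

| $\sqrt s$ (GeV) | $p_T$ (GeV) | On-shell result [3] | Upper limit, Eq. (25) |
|---|---|---|---|
| 20 | 6 | 2.8 (analytical), about 3.8 (numerical) | 1.025 |
| 63 | 6 | 1.07 | 1.025 |
| 17.3 | 3 | about 4 to 8 | 1.10 |
| 17.3 | 2 | about 4 to 8 | 1.225 |

The last column refers to the amplitudes (11). According to Eq. (27), another off-shell form changes $\kappa$ by terms of order $\langle\tau\rangle/D$ for each parton. As a rough guide, take $f\propto(1-x)^5$, $x=2p_T/\sqrt s$, and $D=\sqrt s\,p_T$. Equation (9) then gives $\langle\tau\rangle/D\simeq0.1$ in the first row and $0.3$ in the last. The choice of amplitude therefore matters most at the lowest $p_T$.

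When the yield in nucleus-nucleus collisions is obtained by scaling with the number of nucleon-nucleon collisions, as in [3], the same limit applies to it. For Pb-Pb collisions at $\sqrt s=17.3$ GeV and $p_T$ between 2 and 3 GeV, the calculated hard-scattering yield is lower than that of [3] by a factor of more than three. With the same plasma yield, the initial temperature at which plasma photons dominate would fall below the value of 0.28 GeV found there.

This does not mean that the measured nucleon-nucleon yield is small. Any excess of the data over the collinear calculation remains, and it requires another explanation. Its dependence on energy and on nuclear size should not be inferred from Eq. (1).

## VIII. Discussions and Conclusions

The transverse momentum of a parton and its remaining light-cone component are tied together by rotational invariance in the rest frame of the hadron. When both are kept, their effects on the momentum fractions cancel exactly in the single-photon spectrum. What remains is the average of the squared amplitude in Eq. (19). For the Born amplitudes (11), this average enhances the cross section by at most $1+\langle k_T^2\rangle/p_T^2$. For other bounded smooth amplitudes the correction is limited by Eq. (26), and it vanishes in the high-energy limit in which Eq. (1) predicts a finite enhancement.

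The results are exact within the covariant hard-scattering model, but they are not a bound on all power corrections in QCD. They do not cover soft radiation from the pair of incoming color charges [9] or the rescattering of an incoming parton in a nucleus [18]. The limits (25) and (26) also do not cover spin correlations that vary on a hadronic scale, such as those of Berger and Brodsky [19]. A large correction to the photon spectrum at fixed-target energies has to be sought in effects of this kind or in higher perturbative orders, since the smearing of the parton distributions by intrinsic motion does not provide it.
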